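\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tq}{\tilde q}
\newcommand{\PV}{\mathrm{PV}\!\!}

\begin{document}
\begin{center}\Large\textbf{Interaction of Fractional Branes with Background
Fields on ADE Orbifolds: the Exact Amplitude and the Sign of the Force}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We study fractional D-branes with constant velocities and constant
background fields in type II string theory on
$\mathbb{R}^{1,5}\times\mathbb{C}^2/\Gamma$, for every finite group
$\Gamma\subset SU(2)$. The cylinder amplitude of two separated branes reduces
to one integral of a ratio of Weierstrass functions. From it we determine the
sign of the force at all distances, exactly in $\alpha'$. If the boundary
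conditions differ by a rotation, the branes repel when they belong to adjacent
nodes of the McKay graph and attract otherwise, unless the force vanishes
identically. If the boundary conditions differ by a boost, branes on different
nodes attract at every speed and every impact parameter. The last statement
extends to a class of BPS branes on an arbitrary K3 surface.
\end{abstract}

\textsl{\small Keywords}: Boundary state; Fractional branes; McKay graph;
Background fields; Sign of the force.

\newpage
\section{Introduction}

The force between two D-branes is one of the few dynamical quantities of string
theory that can be computed exactly in $\alpha'$ \cite{pol}. The boundary state
formalism expresses it as the exchange of a closed string, and it accommodates
velocities and constant background fields \cite{dv,bdc,brst}. In flat spacetime
the results range from the phase shift of moving branes \cite{bachas,dkps} to a
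general formula for parallel branes with arbitrary constant fluxes \cite{lu}.
At an orbifold singularity the elementary objects are the fractional branes
\cite{dm}. Their static boundary states are known for a general orbifold group
\cite{dg,bcr}, and moving branes on toroidal orbifolds were treated in
\cite{hins}.

Saidy-Sarjoubi and Kamani \cite{sk} studied the twisted sector of two parallel
moving fractional D$p$-branes with fluxes on $\mathbb{C}^2/\mathbb{Z}_2$.
Heidarian and Kamani \cite{hk} added the untwisted sector and a tangential
dynamics, which we do not consider. These papers leave the amplitude as a sum of
infinite products and extract its long-range limit. The products enter with
opposite signs, so the direction of the force at a finite distance cannot be
read off from them. The direction is known for a static brane and antibrane of
different types on $\mathbb{C}^2/\mathbb{Z}_2$, which repel \cite{mst,ms}. It is
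also known that the leading interaction of wrapped branes and antibranes is
governed by intersection numbers \cite{abf}.

Here we take any nontrivial finite group $\Gamma\subset SU(2)$, and two
fractional branes with arbitrary dimensions, orientations, velocities and
subcritical constant fluxes. We obtain three results.

\begin{enumerate}
\item For separated branes the sum over spin structures and twisted sectors has
the closed form (\ref{main}). The orbifold enters only through the affine Cartan
matrix and one matrix of Eisenstein series.
\item For boundary conditions that differ by a rotation, the force never changes
sign with the distance. Its sign is fixed by the McKay graph (Sec.~4.1).
\item For boundary conditions that differ by a boost, branes on different nodes
attract at all speeds and impact parameters (Sec.~4.2). Here the integrand
changes sign infinitely often and has infinitely many poles.
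\end{enumerate}

Results 2 and 3 are the main ones. Apart from the special cases cited above, we
have not found them in the literature, and we have not found result 3 even for
the flat-space amplitude of \cite{bachas}. Two of our tools are borrowed. The
Weierstrass function is a standard device in spin structure sums \cite{bc,bbs}.
The use of $\mathcal N=4$ characters for brane scattering on K3 is due to
Douglas, Ooguri and Shenker \cite{dos}, who considered D0-branes with vanishing
open string index.

Section 2 sets up the boundary states. In Sec.~3 we compute the amplitude and
its long-range limit. Section 4 determines the sign of the force at finite
distances, and Sec.~5 collects the conclusions.

\section{The boundary state}

Let $Q$ be the defining representation of $\Gamma$. A fractional brane sits at
the origin of $\mathbb{C}^2$ and carries an irreducible representation $R_I$,
with character $\chi_I$ and dimension $d_I$. We write the eigenvalues of
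$g\in\Gamma$ as $e^{\pm2\pi i\phi}$, $0\le\phi\le\frac12$, and define
\begin{equation}
c=2-\chi_Q(g)=4\sin^2\pi\phi~,\qquad
\av{f}=\frac1{|\Gamma|}\sum_{g\in\Gamma}\overline{\chi_I(g)}\,\chi_J(g)\,f(g)~.
\end{equation}
The labels $I,J$ of the two branes will usually be suppressed. We have
\begin{equation}
\av{1}=\delta_{IJ}~,\qquad \av{\chi_Q}=a~,\qquad \av{c}=C=2\delta_{IJ}-a~.
\end{equation}
Here $a$ is the adjacency matrix of the McKay graph. This graph is the affine
ADE Dynkin diagram of $\Gamma$, so it is connected and $a=0$ for $I=J$. The
matrix $C$ is its Cartan matrix.

\subsection{The boundary state equations}

\subsubsection{The bosonic part}

The worldvolume is parallel to an oriented timelike plane
$W\subset\mathbb{R}^{1,5}$ of dimension $p+1$. The choice of $W$ includes the
velocity. The gauge field and the Kalb-Ramond field enter through the constant
combination $\mathcal F=F-B$ on $W$, where $F$ includes the factor
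$2\pi\alpha'$. We regard $\mathcal F$ as a linear map and assume that it is
subcritical, i.e.\ $D=\det(1+\mathcal F)>0$.

The sigma-model boundary conditions are
$\partial_\tau X+\mathcal F\partial_\sigma X=0$ along $W$ and Dirichlet
conditions in the other directions. For the oscillators of $\mathbb{R}^{1,5}$
they read
\begin{equation}
(\alpha_m+S\tilde\alpha_{-m})|B\rangle=0~,\qquad
S=\frac{1-\mathcal F}{1+\mathcal F}\ \text{ on } W~,\qquad
S=-1\ \text{ on } W^\perp.
\label{beq}
\end{equation}
The matrix $S$ is an orthochronous Lorentz transformation. Along $\mathbb{C}^2$
the same equation holds with $S=-1$, and in the sector twisted by $g$ the mode
numbers are shifted by $\pm\phi$.

\subsubsection{The fermionic part}

Worldsheet supersymmetry requires
\begin{equation}
(\psi_r-i\zeta S\tilde\psi_{-r})|B,\zeta\rangle=0~,\qquad \zeta=\pm1~.
\label{feq}
\end{equation}
Along $\mathbb{R}^{1,5}$ the index $r$ is half-integer in the NS-NS sector and
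integer in the R-R sector. Along $\mathbb{C}^2$ it is again shifted by
$\pm\phi$.

\subsection{The solutions}

In each twisted sector, Eqs.~(\ref{beq}) and (\ref{feq}) are solved by the usual
coherent state \cite{dv,bdc},
\begin{equation}
|B;g,\zeta\rangle\propto\sqrt D\;\delta_W(x)\,
\exp\Big[-\sum_{m>0}\frac1m\alpha_{-m}S\tilde\alpha_{-m}
+i\zeta\sum_{r>0}\psi_{-r}S\tilde\psi_{-r}\Big]|g,\zeta\rangle_0~.
\end{equation}
The function $\delta_W$ localizes the state on the worldvolume, and the
(super)ghost factors are those of flat space. In the R-R sector the
$\mathbb{R}^{1,5}$ part of the ground state is the bispinor $\hat S$ that
represents $S$, multiplied by $(1+i\zeta\gamma_7)/(1+i\zeta)$. In the rest frame
of the brane
\begin{equation}
\hat S=D^{-1/2}\,\gamma^0\cdots\gamma^p\,
\sum_{k\ge0}\frac{1}{2^kk!}\,
\mathcal F_{\alpha_1\beta_1}\cdots\mathcal F_{\alpha_k\beta_k}\,
\gamma^{[\alpha_1}\gamma^{\beta_1}\cdots\gamma^{\alpha_k}\gamma^{\beta_k]}~.
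\label{spinor}
\end{equation}
In any other frame it is obtained by conjugation.

After the GSO projection the complete state is \cite{dg,bcr}
\begin{equation}
|B,I\rangle=\frac1{\sqrt{|\Gamma|}}\Big[d_I\,|B;1\rangle
+\sum_{g\ne1}2\sin(\pi\phi)\,\chi_I(g)\,|B;g\rangle\Big]~.
\end{equation}
The velocity and the fields do not act on $\mathbb{C}^2$, so the coefficients
are those of a static brane. We check Cardy's condition in Sec.~3.3.

\section{Interaction of the branes}

Consider two branes of the same type II theory, with data
$(W_1,\mathcal F_1,I)$ and $(W_2,\mathcal F_2,J)$. The exchanged momentum is
orthogonal to both worldvolumes. Let $n=\dim(W_1+W_2)^\perp$, and let $y$ be the
separation in these $n$ directions. For moving branes $y$ is the impact
parameter. The Gaussian momentum integral gives
\begin{equation}
\mathcal A=\mathcal N\int_0^\infty d\ell\;\ell^{-n/2}\,
e^{-y^2/2\pi\alpha'\ell}\,\big(K_{\rm NS}+K_{\rm R}\big)~,\qquad
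\mathcal N=\frac{2^{n/2-3}\,\mathcal V\sqrt{D_1D_2}}
{(2\pi\sqrt{\alpha'})^{\dim W_1\cap W_2}}~.
\label{closed}
\end{equation}
The positive factor $\mathcal V$ contains the common volume and is defined by
$\int_{W_1}\int_{W_2}\varphi(x_1-x_2)=\mathcal V\int_{W_1+W_2}\varphi$. For
parallel D$p$-branes with relative rapidity $\chi\neq0$ we have $n=4-p$ and
$\mathcal V=V_p/\sinh\chi$.

We normalize $\mathcal A$ so that $e^{i\mathcal A}$ is the vacuum persistence
amplitude. For $n\ge1$ the momentum transfer is $-2yf$, where
\begin{equation}
f(y)=-\,{\rm Re}\,\frac{\partial\mathcal A}{\partial(y^2)}~.
\end{equation}
Thus $f>0$ means attraction. For $n\le2$ the amplitude contains an infrared
divergent constant, which drops out of $f$.

The overlap of two coherent states depends on the relative gluing matrix
\begin{equation}
\Lambda=S_1^{-1}S_2\in SO^+(1,5)~.
\end{equation}
With $\tq=e^{-2\pi\ell}$, a bosonic level contributes
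$\det(1-\tq^m\Lambda)^{-1}$ and a fermionic level contributes
$\det(1\pm\tq^r\Lambda)$. We denote the eigenvalues of $\Lambda$ by
$e^{\pm2\pi i\nu_k}$, $k=1,2,3$. At most one $\nu_k$ is imaginary, and the
others are real. We do not need $\Lambda$ to be diagonalizable.

\subsection{The amplitude in the NS-NS sector}

Including the ghosts, the two NS-NS spin structures give
\begin{equation}
K_{\rm NS}=\frac{\tq^{-1/4}}2\sum_\pm\pm\av{\omega_\pm}\prod_{m\ge1}
\frac{\det(1\pm\tq^{m-1/2}\Lambda)\,(1-\tq^m)^2}
{\det(1-\tq^m\Lambda)\,(1\pm\tq^{m-1/2})^2}~.
\label{KNS}
\end{equation}
The orbifold directions supply, for $g\neq1$,
\begin{equation}
\omega_\pm=c\,\tq^{\phi-1/4}\prod_{m\ge1}\left[
\frac{(1\pm\tq^{m-1/2+\phi})(1\pm\tq^{m-1/2-\phi})}
{(1-\tq^{m-1+\phi})(1-\tq^{m-\phi})}\right]^2 .
\end{equation}
The limit $\phi\to0$ of this expression is the untwisted factor. It includes the
power $\ell^{-2}$ that comes from the momenta along $\mathbb{C}^2$. We therefore
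always understand the term $g=1$ in $\av{\cdots}$ as this limit.

\subsection{The amplitude in the R-R sector}

The overlap of the fermionic zero modes is a spinor character,
\begin{equation}
\Delta=\tfrac18{\rm Tr}\,\big(\hat S_1^{-1}\hat S_2\big)=\prod_{k=1}^3\cos\pi\nu_k~.
\end{equation}
We choose the $\nu_k$ so that this equation holds with the correct sign.
Replacing one brane by its antibrane shifts a real $\nu_k$ by one. The even R-R
spin structure gives
\begin{align}
K_{\rm R}&=-2\Delta\av{\omega_{\rm R}}\prod_{m\ge1}
\frac{\det(1+\tq^m\Lambda)\,(1-\tq^m)^2}{\det(1-\tq^m\Lambda)\,(1+\tq^m)^2}~,
\label{KR}\\
\omega_{\rm R}&=c\prod_{m\ge1}\left[
\frac{(1+\tq^{m-1+\phi})(1+\tq^{m-\phi})}
{(1-\tq^{m-1+\phi})(1-\tq^{m-\phi})}\right]^2 .\nonumber
\end{align}
As an example, take parallel D$p$-branes with $p\le3$ and rest-frame electric
and magnetic fields $\mathbf E_i,\mathbf B_i$. Inserting (\ref{spinor}) we find
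\begin{equation}
\Delta=\frac{(1+\mathbf B_1\!\cdot\mathbf B_2)\cosh\chi-\mathbf E_1\!\cdot\mathbf E_2
-(\mathbf E_1\!\cdot\mathbf B_1)(\mathbf E_2\!\cdot\mathbf B_2)}{\sqrt{D_1D_2}}~.
\label{example}
\end{equation}

In the odd spin structure all oscillators cancel, and the zero modes are
regularized as in \cite{brst}. The result vanishes if $\Lambda$ fixes at least
four directions. If $\Lambda$ is a rotation in two planes, the remaining
fermionic zero modes cancel those of the superghosts. A finite term survives,
with a sign $\sigma=\pm1$ that depends on the relative orientation. We include
it below. In the remaining cases a boost or a null rotation is accompanied by a
rotation, and the odd spin structure describes a parity-odd, Lorentz-type
coupling \cite{bis}. There we set $\sigma=0$, and our formulas give the
parity-even part of the amplitude.

\subsection{The total amplitude}

We pass to the open string channel, $t=1/\ell$ and $q=e^{-2\pi t}$. From now on
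the functions $\theta_j$, $\eta$ and $\wp$ have modulus $it$, and $\wp$ has
periods $1$ and $it$. A theta function without an argument is evaluated at zero.
We put
\begin{equation}
e_2=\wp(\tfrac12)~,\qquad e_3=\wp(\tfrac{1+it}2)~,\qquad e_4=\wp(\tfrac{it}2)~,
\qquad s_3=1~,\qquad s_2=s_4=-1~.
\end{equation}
We shall use $\theta_1'=2\pi\eta^3=\pi\theta_2\theta_3\theta_4$ and the
classical identities \cite{ww}
\begin{gather}
\wp(z)-e_j=\left(\frac{\theta_1'\,\theta_j(z)}{\theta_j\,\theta_1(z)}\right)^2,
\qquad
\wp(w)-\wp(z)=\frac{\theta_1'^2\,\theta_1(z+w)\theta_1(z-w)}{\theta_1(z)^2\theta_1(w)^2}~,
\label{wp}\\
\sum_{j=2}^4s_j\,\theta_j(z)\theta_j(z')\theta_j(w)^2
=\sum_\pm\theta_1(z_\pm)^2\,\theta_1(z_\mp+w)\,\theta_1(z_\mp-w)~,
\label{riemann}
\end{gather}
where $z_\pm=(z\pm z')/2$.

The products in (\ref{KNS}) and (\ref{KR}) are ratios of theta functions of
modulus $i\ell$. The Jacobi transformation
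$\theta_j(\nu|i\ell)/\theta_1(\nu|i\ell)=i\theta_{j'}(i\nu t)/\theta_1(i\nu t)$,
in which $j\to j'$ exchanges 2 and 4, turns (\ref{closed}) into
\begin{gather}
\mathcal A=\mathcal N\int_0^\infty dt\;t^{n/2-1}e^{-y^2t/2\pi\alpha'}Z(t)~,
\label{open}\\
Z=\frac12\sum_{j=2}^4s_j\,\frac{\eta^3}{\theta_j}\,O_j
\prod_{k=1}^3\frac{2i\sin(\pi\nu_k)\,\theta_j(i\nu_kt)}{\theta_1(i\nu_kt)}~,
\qquad O_j=\av{c\,\frac{\theta_j(\phi)^2}{\theta_1(\phi)^2}}.
\label{Zsum}
\end{gather}
The $O_j$ are the traces over the $\Gamma$-invariant open string states of the
orbifold directions. For instance, the Ramond trace is
\begin{equation}
M(q)\equiv O_2=\av{(2+\chi_Q)\prod_{m\ge1}\frac{\det(1+q^mg)^2}{\det(1-q^mg)^2}}.
\label{M}
\end{equation}
Its coefficients are multiplicities, hence non-negative integers. The other
factors in (\ref{Zsum}) are those of flat space, so Cardy's condition holds.
Moreover $M\neq0$, because the Fock space contains every tensor power of $Q$ and
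the McKay graph is connected.

By the first identity in (\ref{wp}), all three traces are determined by $C$ and
a single function $P(t)$:
\begin{equation}
O_j=\frac{\theta_j^2}{\theta_1'^2}\,(P-Ce_j)~,\qquad P=\av{c\,\wp(\phi)}~.
\label{P}
\end{equation}
For $j=2$ this says
\begin{equation}
P-Ce_2=\pi^2\rho\,M>0~,\qquad \rho=\prod_{m\ge1}\Big(\frac{1-q^m}{1+q^m}\Big)^4 .
\label{PM}
\end{equation}

Now suppose $n\ge1$. Both $S_1$ and $S_2$ equal $-1$ on $(W_1+W_2)^\perp$, so
$\Lambda$ has the eigenvalue 1. We may then take
$(\nu_1,\nu_2,\nu_3)=(\nu,\nu',0)$. With $z=i\nu t$, $z'=i\nu't$, and with the
odd spin structure included, Eq.~(\ref{Zsum}) becomes
\begin{equation}
Z=\frac{2\sin\pi\nu\,\sin\pi\nu'}{t}\Big[\sigma C-
\sum_{j=2}^4s_j\,\frac{\theta_j(z)\theta_j(z')}{\theta_1(z)\theta_1(z')}\,O_j\Big]~.
\end{equation}
Set $w=\phi$ in (\ref{riemann}), multiply by $c/\theta_1(\phi)^2$, and average
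over $\Gamma$. Write $\wp_\pm=\wp(z_\pm)$. The second identity in (\ref{wp})
gives
\begin{align}
\sum_js_j\,\theta_j(z)\theta_j(z')\,O_j
&=\frac{\theta_1(z_+)^2\theta_1(z_-)^2}{\theta_1'^2}\,\big[2P-C(\wp_++\wp_-)\big]~,
\nonumber\\
\theta_1(z)\theta_1(z')
&=\frac{\theta_1(z_+)^2\theta_1(z_-)^2}{\theta_1'^2}\,(\wp_--\wp_+)~.
\label{two}
\end{align}
The theta functions cancel in the ratio, and we arrive at the first result.

\medskip\noindent\textbf{Result 1.}
\emph{For two separated fractional branes the amplitude is (\ref{open}), with}
\begin{equation}
Z(t)=\frac{2\sin\pi\nu\,\sin\pi\nu'}{t}
\left[\frac{2P-C(\wp_++\wp_-)}{\wp_+-\wp_-}+\sigma C\right],\qquad
\wp_\pm=\wp\Big(\frac{i(\nu\pm\nu')t}2\Big).
\label{main}
\end{equation}
\emph{Degenerate values of $\nu$ and $\nu'$ are reached by continuity.}
\medskip

For $\Gamma=\mathbb{Z}_2$ we have $C=\pm2$ and $P=2\pi^2\pm2e_2$, with the upper
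sign for $I=J$. Flat space corresponds to $C=0$ and $P=4\pi^2$.

\subsection{Interaction of the distant branes}

Expanding (\ref{KNS}) and (\ref{KR}) at large $\ell$, we obtain
\begin{equation}
K_{\rm NS}+K_{\rm R}=2C(1-\Delta)
+\frac{d_Id_J}{|\Gamma|}\,\frac{2+{\rm Tr}\Lambda-8\Delta}{\ell^2}
+\text{exponentially small terms}~.
\label{long}
\end{equation}
The first term is the exchange of the massless twisted fields, and it gives
$f\propto C(1-\Delta)\,y^{-n}$. The second term is ten-dimensional supergravity,
and its contribution falls off faster by a factor $y^{-4}$.

Equation (\ref{long}) corrects the long-range amplitude of \cite{sk}. There the
leading R-R term is $(-1)^p$, independently of the velocities and the fields,
and the massless exchange is said to vanish. The twisted ground states are in
fact massless, as was later noted in \cite{hk}, and their R-R exchange is
proportional to $-\Delta$. In particular, parallel branes at rest without fields
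feel no force for any $p$.

\section{Interaction at finite distances}

Throughout this section $n\ge1$ and $y\neq0$.

\subsection{Branes related by a rotation}

Let $\Lambda$ be conjugate to a rotation, so that $\nu$ and $\nu'$ are real.
This covers all static branes with magnetic fields or at angles, as well as
static brane-antibrane pairs. Since $z_\pm$ are imaginary, Eqs.~(\ref{two})
allow us to write (\ref{main}) as
\begin{equation}
Z=\frac2t\,h(\nu)h(\nu')\Big[(1+\sigma)\,|\theta_1(z_+)|^2\,Y(z_-)
+(1-\sigma)\,|\theta_1(z_-)|^2\,Y(z_+)\Big]~,
\label{static}
\end{equation}
where $h(\nu)=i\sin(\pi\nu)/\theta_1(i\nu t)$ and, for imaginary $z$,
\begin{equation}
Y(z)=\av{c\,\frac{|\theta_1(\phi+z)|^2}{\theta_1(\phi)^2}}
=\frac{|\theta_1(z)|^2}{\theta_1'^2}\,\big(P-C\wp(z)\big)~.
\label{Y}
\end{equation}
The numerator and the denominator of $h$ have the same simple zeros, so
$h(\nu)>0$ for all real $\nu$. It remains to find the sign of $Y(i\beta t)$ for
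real $\beta$.

For integer $\beta$, quasi-periodicity makes $Y$ a positive multiple of $C$. For
non-integer $\beta$ we may assume $0<\beta<1$, and there are three cases.

If $I=J$, every term of the average in (\ref{Y}) is non-negative and the term
$g=1$ is positive. Hence $Y>0$.

If $I\ne J$ are not adjacent, then $C=0$, and $P>0$ by (\ref{PM}). Again $Y>0$.

If $I$ and $J$ are adjacent, we use the Fourier expansion
\begin{equation}
-\frac{\wp(z)}{4\pi^2}=\frac1{12}-\frac1{4\sin^2\pi z}
+\sum_{d\ge1}w_d\,(2\cos2\pi dz-2)~,\qquad w_d=\frac{d}{e^{2\pi td}-1}~,
\end{equation}
at $z=\phi$ and at $z=i\beta t$. Let $\tau_d=\av{2\cos2\pi d\phi}$. Multiplying
$\cos2\pi d\phi$ by $-c$ gives its second difference in $d$. Therefore, for any
$I$ and $J$,
\begin{equation}
\frac{P-C\wp(i\beta t)}{4\pi^2}=\delta_{IJ}
+C\sum_{d\ge1}\frac{d\,\big(q^{\beta d}+q^{(1-\beta)d}\big)}{1-q^d}
+\sum_{d\ge1}w_d\,(\tau_{d+1}-2\tau_d+\tau_{d-1})~.
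\label{fourier}
\end{equation}
For adjacent nodes the first term vanishes, and the second is negative because
$C=-a\le-1$. In the last sum $\tau_0=0$ and $\tau_1=a$. Irreducible characters
have unit norm, so $|\tau_d|\le2$ by the Cauchy-Schwarz inequality. The function
$s/(e^s-1)$ is decreasing and convex, so the second differences of $w_d$ are
positive. Summation by parts now bounds the last sum:
\begin{align}
a(w_2-2w_1)+\sum_{d\ge2}\tau_d\,(w_{d-1}-2w_d+w_{d+1})
&\le a(w_2-2w_1)+2(w_1-w_2)\nonumber\\
&=-w_2-(a-1)(2w_1-w_2)<0~.
\end{align}
Hence $Y<0$ for adjacent nodes.

We must also check convergence. Let $b$ be the smaller of the distances of
$(\nu\pm\nu')/2$ from the integers. Up to powers of $t$, Eqs.~(\ref{main}) and
(\ref{fourier}) give $Z=O\big(\delta_{IJ}\,q^{-b}+1\big)$ at large $t$. Thus the
integral for $f$ converges for all $y\neq0$ if $I\ne J$. For $I=J$ it converges
beyond the tachyon threshold, $y^2>4\pi^2\alpha'b$. Convergence at small $t$
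follows from (\ref{long}).

\medskip\noindent\textbf{Result 2.}
\emph{Let $\Lambda$ be conjugate to a rotation. The force vanishes identically
if $\nu+\sigma\nu'\in2\mathbb{Z}$, or if $C=0$ and
$\nu-\sigma\nu'\in2\mathbb{Z}$. In every other case it is repulsive at all
distances if $I$ and $J$ are adjacent, and attractive if they are not. For
$I\neq J$ the attraction holds at all distances, and for $I=J$ it holds
everywhere beyond the tachyon threshold.}
\medskip

If $\nu$ or $\nu'$ is an integer, either value $\sigma=\pm1$ may be used in this
statement. Since $Z(t)$ has one sign, $|f|$ is a completely monotone function of
$y^2$. In particular there is no isolated equilibrium separation. The case
$\Gamma=\mathbb{Z}_2$, $I\neq J$, $(\nu,\nu')=(1,0)$ is the repulsion found in
\cite{mst}.

The repulsion does not follow from the charges alone. If $L\ne I$ is not
adjacent to $I$, adding copies of $R_L$ to $R_J$ leaves $C$ unchanged and
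increases $P$ without bound. This is why irreducibility was needed in the
estimate of $\tau_d$.

\subsection{Branes related by a boost}

Let $\nu=-i\epsilon$ with $\epsilon>0$, and $\nu'=0$, so that
$\Delta=\cosh\pi\epsilon$. This includes parallel branes with equal magnetic
fields, no electric fields and arbitrary velocities. It also includes parallel
branes with arbitrary velocities and electric fields but no magnetic fields,
because T-duality turns the electric fields into further velocities. For $p\le3$
the value of $\epsilon$ follows from (\ref{example}). As $\Lambda$ fixes only
four directions, $n\le4$.

The limit $\nu'\to0$ of (\ref{main}) is
\begin{equation}
Z=\frac{2\sinh\pi\epsilon}{t^2}\,G\Big(t,\frac{\pi\epsilon t}2\Big)~,\qquad
G(t,\xi)=2\pi\,\frac{P-C\wp(\xi/\pi)}{-\wp'(\xi/\pi)}~.
\end{equation}
The function $G$ is odd and $\pi$-periodic in $\xi$, and it has a simple pole at
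$\xi=\pi/2$. The contour in (\ref{open}) passes above the poles, which lie at
$t_k=k/\epsilon$ with $k$ odd. Hence
\begin{equation}
f=\frac{\mathcal N\sinh\pi\epsilon}{\pi\alpha'}\;
\PV\int_0^\infty dt\;t^{n/2-2}\,e^{-y^2t/2\pi\alpha'}\,
G\Big(t,\frac{\pi\epsilon t}2\Big)~.
\label{force}
\end{equation}
We take $I\neq J$, so that $C=-a\le0$, and show that this integral is positive.

\subsubsection{Decomposition of the integrand}

Introduce
\begin{equation}
x=4\sin^2\xi~,\qquad X=4\sin^22\xi=x(4-x)~,\qquad
\mu_m=\frac{q^m}{(1-q^m)^2}=\frac1{4\sinh^2\pi mt}~.
\end{equation}
We write $P-C\wp=\pi^2\rho M+a(\wp-e_2)$, and use (\ref{wp}) together with
$\wp'(u)=-\theta_1'^3\,\theta_1(2u)/\theta_1(u)^4$. The product formulas of the
theta functions then give
\begin{gather}
G=a\,U+\rho M\,\frac{\sin^3\xi}{\cos\xi}\,\Pi(t,\xi)~,\label{GU}\\
U=\sin\xi\cos\xi\prod_{m\ge1}(1+X\mu_m)^{(-1)^m},\qquad
\Pi=\prod_{m\ge1}\frac{(1+x\mu_m)^4}{1+X\mu_m}~.\nonumber
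\end{gather}
At two special arguments $\Pi$ simplifies:
\begin{align}
\rho\,\Pi\big(t,\tfrac\pi4\big)&=\prod_{m\ge1}\frac{(1+q^{2m})^4}{(1-q^m)^2(1+q^m)^6}
=\frac1{\Theta}~,\qquad \Theta=\Big(\sum_{k\in\mathbb{Z}}q^{k^2}\Big)^2,
\label{pi4}\\
\rho\,\Pi\big(t,\tfrac\pi3\big)&=\prod_{m\ge1}\frac{(1-q^{3m})^3}{1-q^m}\;
\prod_{m\ge1}\frac1{(1-q^{2m})^4}~.
\label{pi3}
\end{align}
Define
\begin{equation}
H_{\xi_0}(t,\xi)=\frac{\sin^3\xi}{\cos\xi}\,\frac{\Pi(t,\xi)}{\Pi(t,\xi_0)}~,
\qquad N(q)=(M-a\Theta)\,\rho\,\Pi\big(t,\tfrac\pi3\big)~.
\end{equation}
Then (\ref{GU}) and (\ref{pi4}) yield
\begin{equation}
G=a\,\big(U+H_{\pi/4}\big)+N(q)\,H_{\pi/3}~.
\label{split}
\end{equation}
All dependence on $\Gamma$, $I$ and $J$ is now in $a$ and $N$.

The series $N(q)$ has non-negative coefficients. The first product in
(\ref{pi3}) counts 3-core partitions \cite{gks}, so it suffices to examine
$M-a\Theta$. Its constant term is zero. For $k\ge1$ the coefficient of $q^k$ in
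$\Theta$ counts the lattice points on a circle of radius $\sqrt k$, and so it is
at most $4k$. Each $SU(2)$ doublet at level $k$ of the space in (\ref{M})
contributes $a$ to the coefficient of $q^k$ in $M$, and all other
representations contribute non-negatively. The ground states consist of two
singlets and a doublet, and each level has two bosonic and two fermionic
doublets of oscillators. One oscillator acting on a singlet gives $8$ doublets.
A singlet made of one bosonic and one fermionic oscillator, acting on the
ground state doublet, gives $4(k-1)$ more. The total exceeds $4k$, as required.

\subsubsection{Monotonicity in $t$}

Fix $0<\xi<\pi/2$. First,
\begin{equation}
\frac{\partial^2}{\partial x\,\partial\mu}\ln\frac{(1+x\mu)^4}{1+X\mu}
=\frac4{(1+x\mu)^2}-\frac{4-2x}{(1+X\mu)^2}>0~.
\end{equation}
This is evident for $x\ge2$, and for $x<2$ it follows from $X>x$. Every $\mu_m$
decreases with $t$. Therefore $H_{\xi_0}$ increases with $t$ for $\xi<\xi_0$ and
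decreases for $\xi>\xi_0$. Its limit at $t=\infty$ is $\sin^3\xi/\cos\xi$.

Second,
\begin{equation}
t\,\partial_t\ln U=\sum_{m\ge1}(-1)^{m-1}\kappa(\pi mt)~,\qquad
\kappa(s)=\frac{4s}{\sinh2s}\cdot\frac{X\cosh^2s}{X+4\sinh^2s}~.
\end{equation}
The first factor of $\kappa$ decreases, and the second does not increase because
$X\le4$. The alternating sum is thus positive, and $U$ increases with $t$ to its
limit $\sin\xi\cos\xi$.

\subsubsection{A positivity criterion}

Let $E(t,\xi)$ be odd and $\pi$-periodic in $\xi$, and positive for
$0<\xi<\pi/2$, with a simple pole at $\pi/2$. Suppose that on this interval
$E=E_\downarrow+E_\uparrow$ with both parts non-negative. Suppose also that
$E_\downarrow$ is non-increasing in $t$, and that $E_\uparrow$ is bounded and
non-decreasing in $t$. Denote the limits at $t=\infty$ by a superscript, and put
\begin{equation}
B(\xi)=\int_0^\xi E^\infty d\xi'-\int_0^{\pi/2}E_\uparrow^\infty\,d\xi'~,
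\qquad 0\le\xi<\frac\pi2~.
\end{equation}
Extend $B$ to an even function of period $\pi$. We claim that if the mean value
$\bar B$ is non-negative, then
\begin{equation}
L(\lambda)=\PV\int_0^\infty e^{-\lambda\xi}\,
E\Big(\frac{2\xi}{\pi\epsilon},\xi\Big)\,d\xi>0
\qquad\text{for all }\lambda,\epsilon>0~.
\label{L}
\end{equation}

To prove this, let
$F_1(\xi)=\PV\int_0^\xi E(2\xi'/\pi\epsilon,\xi')\,d\xi'$, and let $\hat\xi$ be
the distance from $\xi$ to $\pi\mathbb{Z}$. For each $v\in(0,\pi/2)$, collect
the points $\xi'=v,\ \pi-v,\ \pi+v,\ 2\pi-v,\ldots$ that lie below $\xi$. They
contribute the alternating sum
\begin{equation}
E(t^{(1)},v)-E(t^{(2)},v)+E(t^{(3)},v)-\cdots~,\qquad t^{(1)}<t^{(2)}<\cdots~.
\end{equation}
The integral of this sum over $v$ is $F_1(\xi)$, with exactly the principal
value prescription. The number of terms is odd for $v<\hat\xi$ and even for
$v>\hat\xi$. By monotonicity, the part due to $E_\downarrow$ is at least
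$E_\downarrow^\infty(v)$ in the odd case and at least $0$ in the even case. The
part due to $E_\uparrow$ is at least $0$ in the odd case and at least
$-E_\uparrow^\infty(v)$ in the even case. Therefore
\begin{equation}
F_1(\xi)\ge\int_0^{\hat\xi}E_\downarrow^\infty\,dv
-\int_{\hat\xi}^{\pi/2}E_\uparrow^\infty\,dv=B(\xi)~.
\end{equation}
On $[0,\pi/2)$ the function $B$ increases, and it has a zero $\xi_*$ because
$B(0)\le0\le\bar B$. So $B$ is non-negative on $(\xi_*,\pi-\xi_*)$ and
non-positive on $(\pi-\xi_*,\pi+\xi_*)$. Together with $\bar B\ge0$ this gives
$\int_{\xi_*}^\xi B\ge0$ for every $\xi\ge\xi_*$. Since also $F_1>0$ on
$(0,\pi/2)$, the function $F_2(\xi)=\int_0^\xi F_1$ is non-negative and not
identically zero. Two integrations by parts give
$L(\lambda)=\lambda^2\int_0^\infty e^{-\lambda\xi}F_2\,d\xi>0$, which proves the
claim.

\subsubsection{The sign of the force}

We apply the criterion to the two functions in (\ref{split}). We need
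\begin{equation}
\int_0^\xi\frac{\sin^3\xi'}{\cos\xi'}\,d\xi'=-\ln\cos\xi-\tfrac12\sin^2\xi~,
\end{equation}
and the fact that $-\ln|\cos\xi|$ has the mean value $\ln2$.

For $E=H_{\pi/3}$, the increasing part is the restriction to $\xi<\pi/3$. Thus
\begin{equation}
\bar B=\big(\ln2-\tfrac14\big)-\big(\ln2-\tfrac38\big)=\tfrac18>0~.
\end{equation}
For $E=U+H_{\pi/4}$ we have $E^\infty=\tan\xi$. The increasing part is $U$ plus
the restriction of $H_{\pi/4}$ to $\xi<\pi/4$. Thus
\begin{equation}
\bar B=\ln2-\tfrac12-\big(\tfrac12\ln2-\tfrac14\big)=\tfrac12\ln2-\tfrac14>0~.
\end{equation}
Both functions therefore satisfy (\ref{L}).

In (\ref{force}) they are multiplied by $t^{n/2-2}e^{-y^2t/2\pi\alpha'}$, times
$a$ or $N(q)$. Since $n\le4$ and $N$ has non-negative coefficients, each weight
is a superposition of decaying exponentials with a non-negative measure. The
weights do not both vanish, because $M\neq0$. The superposition may be exchanged
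with the integral. Indeed, the integrand is positive for $\xi<\pi/4$, and the
rest of (\ref{L}) is $O(\lambda e^{-\pi\lambda/4})$ for $\lambda$ bounded away
from zero. We conclude that $f>0$.

\medskip\noindent\textbf{Result 3.}
\emph{If the boundary conditions of two fractional branes with $I\neq J$ differ
by a boost, the branes attract for every rapidity and every impact parameter.}
\medskip

The condition $I\ne J$ is necessary. For $I=J$ the leading term of (\ref{long})
is $4(1-\cosh\pi\epsilon)<0$, so the branes repel at large distances.

The poles give the absorptive part, which measures the creation of open string
pairs. Using $\Pi(t,\pi/2)=\rho^{-2}$ in (\ref{GU}), we obtain for all $I$ and
$J$
\begin{equation}
{\rm Im}\,\mathcal A=4\mathcal N\sinh\pi\epsilon\sum_{k=1,3,5,\ldots}
\frac{t_k^{\,n/2-2}}k\;e^{-y^2t_k/2\pi\alpha'}\,
\frac{M}{\rho}\bigg|_{t=t_k}>0~.
\end{equation}

\subsection{Extension to K3}

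The proof of Result 3 used only Eq.~(\ref{P}), the inequality $a=-C\ge0$, and
the non-negativity of the coefficients of $M-a\Theta$. The exponents of $q$ need
not be integers. Let us replace the orbifold by any K3 sigma model, and take two
internal boundary conditions that are mutually BPS. As in \cite{dos}, the
internal open string space is then a sum of unitary representations of the
$\mathcal N=4$ algebra with central charge 6. Their NS characters are
\cite{et,tw}
\begin{equation}
{\rm ch}_h=q^{h-1/8}\,\frac{\theta_3(z)^2}{\eta^3}\quad(h>0)~,\qquad
{\rm ch}_H=h_2\,\frac{\theta_3(z)^2}{\eta^2}-\frac{\theta_4(z)^2}{\theta_2^2}~,
\qquad {\rm ch}_V={\rm ch}_{h=0}-2\,{\rm ch}_H~,
\end{equation}
where
$h_2=(\eta\theta_2)^{-1}\sum_{m\in\mathbb{Z}}q^{m(m+1)/2}/(1+q^m)$. The other
sectors follow by spectral flow.

Let the two massless representations occur $n_H$ and $n_V$ times. They give the
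hypermultiplets and the vector multiplets between the branes. With
$e_2-e_3=\pi^2\theta_4^4$ and $e_2-e_4=\pi^2\theta_3^4$, the three traces take
the form (\ref{P}), where $C=2n_V-n_H$ and $P$ is defined by (\ref{PM}).
Equations (\ref{two}) are linear in $P$ and $C$, so (\ref{main}) continues to
hold.

Every representation contributes non-negative coefficients to the Ramond trace
$M$. The contribution of one hypermultiplet is
\begin{equation}
h_2\,\frac{\theta_2^2}{\eta^2}=\prod_{m\ge1}\Big(\frac{1+q^m}{1-q^m}\Big)^2
\Big[1+4\sum_{k\ge1}\frac{q^{k(k+1)/2}}{1+q^k}\Big]~.
\end{equation}
Each denominator $1+q^k$ cancels against the product. The coefficients are
therefore at least those of $(1+q)^2/(1-q)^2=1+\sum_{k\ge1}4k\,q^k$, and hence
at least those of $\Theta$. If $a=n_H-2n_V\ge0$, it follows that $M-a\Theta$ has
non-negative coefficients, and the proof of Result 3 applies.

\medskip\noindent\textbf{Result 3$'$.}
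\emph{Two mutually BPS branes on K3 with $n_H\ge2n_V$, whose boundary conditions
in $\mathbb{R}^{1,5}$ differ by a boost, attract for every rapidity and every
impact parameter.}
\medskip

The same argument with $a=0$ and $M=4/\rho$ covers the flat-space amplitude of
\cite{bachas}.

\section{Conclusions}

We obtained the interaction of two fractional branes on
$\mathbb{R}^{1,5}\times\mathbb{C}^2/\Gamma$ for every ADE group, with arbitrary
constant velocities and subcritical background fields. For separated branes the
integrand is the ratio of Weierstrass functions (\ref{main}). Apart from an
overall factor, the kinematics enters only through two angles, and the orbifold
only through the matrices $C$ and $P$.

This form fixes the direction of the force at all distances in two classes of
configurations. Under a relative rotation, adjacent branes repel and all other
pairs attract, unless the force vanishes identically. Under a relative boost,
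all pairs on different nodes attract, including the adjacent ones. The result
for boosts also holds on any K3 surface when $n_H\ge2n_V$.

These statements are exact in $\alpha'$, but they refer to the leading order in
the string coupling and to straight trajectories. When a boost is combined with
a rotation, or applied to a brane-antibrane pair, Eq.~(\ref{main}) still gives
the parity-even amplitude. In that case we have determined the sign of the force
only at large distances.

\end{document}
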